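\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\wD}{\widehat{D}}

\title{A short proof that Maximum Weight Independent Set is\\ polynomial-time solvable on $P_6$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

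\begin{document}
\maketitle

\begin{abstract}
Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk proved that \textsc{Maximum Weight Independent Set} can be solved in polynomial time on graphs with no induced path on $6$ vertices. Their proof, like the later one of Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski, rests on a long analysis of potential maximal cliques. We give a short, elementary proof that relies on no earlier result. The algorithm is a single recurrence over an explicit polynomial-size family of connected vertex sets. To prove it correct, we cover the optimum solution inside a set of the family by as few smaller, mutually non-adjacent sets of the family as possible, and show that a separator for such a cover can be guessed. With one more short argument we also recover the enumeration theorem of Grzesik et al.\ for maximal cliques of minimal chordal completions.
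\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple. In the \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) problem, the input is a graph with nonnegative vertex weights, and the task is to find a heaviest \emph{independent set}, that is, a heaviest set of pairwise non-adjacent vertices. The problem is $\mathsf{NP}$-hard~\cite{Karp72}. By a result of Alekseev~\cite{Alekseev82}, it stays so on \emph{$H$-free} graphs, those with no induced copy of $H$, unless every component of $H$ is a path or a subdivided claw.

Let $P_t$ be the path on $t$ vertices. Polynomial-time algorithms were found for $P_4$-free graphs by Corneil, Lerchs, and Stewart Burlingham~\cite{CorneilLB81}, and for $P_5$-free graphs by Lokshtanov, Vatshelle, and Villanger~\cite{LVV14}. For $P_6$-free graphs, a quasipolynomial-time algorithm of Lokshtanov, Pilipczuk, and van Leeuwen~\cite{LPL18} was followed by a polynomial-time one of Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk~\cite{GKPP22}. Quasipolynomial time is now known to suffice for every fixed $t$~\cite{GL20,PPR21}. As far as we know, polynomial-time solvability is open for $t\geq 7$, although it holds for $P_7$-free graphs of bounded clique number~\cite{CCKPR25}.

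The algorithms of~\cite{LVV14,GKPP22} are built on the theory of \emph{potential maximal cliques} (PMCs) of Bouchitt\'e and Todinca~\cite{BT01,BT02}, in the form developed by Fomin and Villanger~\cite{FV10}. The paper~\cite{GKPP22} takes 57 pages to list enough PMCs of a $P_6$-free graph. Abrishami et al.~\cite{ACPRS24} simplified the $P_5$-free case by showing that suitable supersets of PMCs, called \emph{containers}, are enough. Chudnovsky, McCarty, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{CMPPR} relaxed containers to \emph{carvers} and solved a wide class of problems on $P_6$-free graphs. Theirs is the simplest earlier proof for \textsc{MWIS} that we know of. It removes the most technical part of~\cite{GKPP22}, but still needs a classification of minimal separators, separate analyses of two kinds of PMCs, and a delicate dynamic programming algorithm.

\paragraph*{Our contribution.} We give a short, self-contained proof of the main theorem of~\cite{GKPP22}.

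\begin{theorem}[Grzesik et al.~\cite{GKPP22}]\label{thm:mwis}
There is a polynomial-time algorithm that, given a $P_6$-free graph with nonnegative vertex weights, finds an independent set of maximum weight.
\end{theorem}

The proof does not use PMCs, minimal separators, chordal completions, tree decompositions, or the modular decomposition. For an independent set $I$, call a vertex set $X$ \emph{$I$-closed} if no vertex of $I\setminus X$ has a neighbor in $X$. Theorem~\ref{thm:mwis} follows by a direct recurrence from the next statement.

\begin{theorem}\label{thm:split}
Given a connected $P_6$-free graph $G$, one can compute in polynomial time a family $\Bb$ of connected vertex sets, including $V(G)$ and all singletons, and for each $X\in\Bb$ a nonempty family $\Cc_X$ of subsets of $X$, with the following property. Let $I$ be a maximal independent set of $G$, and let $X\in\Bb$ be $I$-closed with $|X|\geq 2$. Then there is $C\in\Cc_X$, disjoint from $I$, such that every component $Q$ of $G[X]-C$ contains an $I$-closed set $D\in\Bb$ with $D\neq X$ and $I\cap D=I\cap Q$.
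\end{theorem}

Grzesik et al.\ obtain Theorem~\ref{thm:mwis} from the following enumeration theorem. We do not need it, but we show that it too follows from Theorem~\ref{thm:split}.

\begin{theorem}[Grzesik et al.~\cite{GKPP22}]\label{thm:cliques}
Given a $P_6$-free graph $G$, one can compute in polynomial time a family $\Ff$ of vertex sets with the following property. For each maximal independent set $I$, some minimal chordal completion of $G$ adds no edge incident to $I$ and has all its maximal cliques in $\Ff$.
\end{theorem}

Several ingredients of our proof come from earlier work. Fixing a maximal independent set and using the fact that it dominates the graph is the approach of~\cite{LVV14}. Settling for a superset of a separator that avoids the solution is the container idea of~\cite{ACPRS24}, and covering non-edges by connected sets comes from the characterization of PMCs in~\cite{BT01}. The observation that induced copies of $P_4$ on one side of a separator force a module on the other side is used in~\cite{GKPP22}, building on~\cite{LPL18}; see also~\cite{PR25}. We point out further debts to~\cite{GKPP22} where they occur. To our knowledge, the new ingredients are the use of a smallest cover of the solution in place of a chordal completion, the Merging Lemma (Lemma~\ref{lem:merge}), and the extremal choices in the Separation Lemma (Lemma~\ref{lem:separate}). The last of these replace the vertex-by-vertex lifting of PMCs from~\cite{BT02}.

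\paragraph*{Organization.} Section~\ref{sec:prelims} fixes the notation and Section~\ref{sec:over} outlines the argument. Section~\ref{sec:toolbox} defines $\Bb$ and proves the Merging Lemma. Section~\ref{sec:capturing} proves the Separation Lemma and then Theorems~\ref{thm:split} and~\ref{thm:mwis}. Theorem~\ref{thm:cliques} is derived in Section~\ref{sec:completions}.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.} For a graph $G$ we write $n=|V(G)|$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph. We identify components with their vertex sets, and $\cc(G)$ is the set of components of $G$. Two sets are \emph{anti-complete} if they are disjoint and no edge joins them.

A \emph{non-edge} is a pair of distinct non-adjacent vertices. A connected set $D$ \emph{covers} a non-edge $xy$ if $x,y\in N(D)$. In that case there is an induced $x$--$y$ path, with at least three vertices, whose interior lies in $D$. We call it a path \emph{through} $D$.

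\paragraph*{Modules.} A vertex $v\notin X$ is \emph{mixed} on $X$ if it has both a neighbor and a non-neighbor in $X$. If $X$ is connected, this gives an induced path $(v,x,x')$ with $x,x'\in X$. A \emph{module} of a graph is a nonempty vertex set on which no vertex is mixed.

Let $T$ and $Z$ be anti-complete connected sets. Start from $T$ and, as long as some vertex outside $N[Z]$ is mixed on the current set, add it. The result, denoted $\Mod(T,Z)$, is connected and is a module of $G-N[Z]$. Every module of $G-N[Z]$ that contains $T$ also contains each added vertex, so $\Mod(T,Z)$ is the smallest such module.

\begin{observation}\label{obs:absorb}
Let $M=\Mod(T,Z)$, and let $W$ be a connected set that is anti-complete to $Z$ and to some vertex of $T$. Then $W\subseteq M$, or $W$ is anti-complete to $M$.
\end{observation}
\begin{proof}
A vertex of $W\cap N(M)$ would lie outside $N[Z]$ and be mixed on $M$. So $W\cap N(M)=\emptyset$, and the claim follows because $W$ is connected.
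\end{proof}

\section{Overview}\label{sec:over}

The members of $\Bb$, called \emph{blocks}, are essentially the sets $M=\Mod(T,Z)$ for $T$ and $Z$ of bounded size, together with the components of $G-N[M]$. Fix a maximal independent set $I$ and an $I$-closed block $X$. Cover $I\cap X$ by as few pairwise anti-complete blocks, properly contained in $X$, as possible, and call these blocks \emph{parts}. The algorithm never finds the parts. It only has to guess one set that avoids them and separates them from each other.

The Merging Lemma says that two parts cannot be joined in one place while two other parts are joined far away, for then one of these pairs could be merged inside a smaller block than $X$. A major obstacle in~\cite{GKPP22,CMPPR} is that a side of a separator can be any one of exponentially many modules. We avoid it because we never need a whole side: the smallest module containing a path between two parts is enough.

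It follows that the set $K$ of vertices adjacent to at least two parts behaves like a clique, in that each of its non-edges is covered by a part. The Separation Lemma uses this to describe a separator in terms of a few vertices and at most four parts. The parts are blocks, so there are polynomially many descriptions to try.

\section{Toolbox}\label{sec:toolbox}

\paragraph*{Blocks.} We first define the states of the recurrence.

\begin{definition}
The \emph{blocks} of a connected graph $G$ are $V(G)$, the singletons, and, for all anti-complete connected sets $T,Z$ with $|T|\leq 5$ and $|Z|\leq 4$, the set $M=\Mod(T,Z)$ and the components of $G-N[M]$.
\end{definition}

There are $\Oh(n^{10})$ blocks, they can be listed in polynomial time, and all of them are connected.

\begin{observation}\label{obs:block}
Every block is a module of $G-N[Z']$ for some set $Z'$ that is empty or connected.
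\end{observation}
\begin{proof}
In the four cases of the definition, take $Z'$ to be $\emptyset$, $\emptyset$, $Z$, and $M$, respectively.
\end{proof}

\paragraph*{Layouts.} The next definition describes the covers from Section~\ref{sec:over}.

\begin{definition}
A \emph{layout} of a graph $G$ is a family $\Dd$ of pairwise anti-complete connected sets, called \emph{parts}, such that every vertex of $\Om=V(G)\setminus\bigcup\Dd$ has a neighbor in some part. A \emph{link} is a connected set $L\subseteq\Om$ with $|L|\leq 2$ that has neighbors in at least two parts. We write $Y_L$ for the union of $L$ and all parts in which $L$ has a neighbor. The layout is \emph{tight} if, for every link $L$, each component of $G-N[Y_L]$ contains at most one part.
\end{definition}

Note that $Y_L$ is connected, and that every part is either contained in $Y_L$ or anti-complete to it.

\begin{lemma}[Merging Lemma]\label{lem:merge}
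Let $X$ be a block of a connected $P_6$-free graph $G$, and let $\Dd$ be a layout of $G[X]$ that is not tight. Then some block $B\subsetneq X$ of $G$ contains at least two parts and is anti-complete to all other parts.
\end{lemma}
\begin{proof}
Neighborhoods in this proof are taken in $G$. Choose a link $L$ such that, for $Y=Y_L$, some component of $G[X]-N[Y]$ contains two parts. Let $T$ be the vertex set of an induced path in this component with its ends in different parts. Then $|T|\leq 5$. Choose neighbors $d,d'$ of $L$ in two different parts, and put $Z=L\cup\{d,d'\}\subseteq Y$. The sets $T$ and $Z$ are connected and anti-complete, so $M=\Mod(T,Z)$ is a block.

\begin{claim}\label{cl:module}
$M$ is anti-complete to $Y$.
\end{claim}
\begin{proof}
Let $A$ be the component of $G-N[Y]$ containing $T$. It suffices to show that $A$ is a module of $G-N[Z]$, since then $M\subseteq A$. Suppose that $s\notin N[Z]$ is mixed on $A$, and take an induced path $(s,a,a')$ with $a,a'\in A$. We have $s\in N(Y)$, and $s$ has no neighbor in $L$, so it has one in a part $D\subseteq Y$. By symmetry assume $d\notin D$. Take a shortest path from $s$ to $d$ in the connected set $\{s\}\cup D\cup L\cup\{d\}$. Its second vertex lies in $D$ and so is not adjacent to $d$. Hence the path has at least four vertices. All of them except $s$ lie in $Y$, so adding $a$ and $a'$ gives an induced path on at least six vertices, a contradiction.
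\cqed\end{proof}

Every part is contained in $M$ or anti-complete to $M$. For parts inside $Y$, this is Claim~\ref{cl:module}. Any other part is anti-complete to $Z$ and to an end of the path $T$, so Observation~\ref{obs:absorb} applies. In particular, $M$ contains the two parts holding the ends of $T$. If $M\subseteq X$, we can therefore take $B=M$, which differs from $X$ because it misses $Y$.

Otherwise the connected set $M$ contains a vertex $s\in N(X)$. This vertex has no neighbor in $Y$, so it is mixed on $X$. Let $Z'$ be given by Observation~\ref{obs:block} for $X$. Then $s\in N[Z']$, so $Z'$ is connected and is not anti-complete to $M$. As $Z'$ is anti-complete to $X\supseteq T\cup Z$, Observation~\ref{obs:absorb} gives $Z'\subseteq M$. Every vertex of $N(X)$ lies in $N[Z']$ or is adjacent to all of $X\supseteq T$. Hence $N(X)\subseteq N[M]$.

Let $B$ be the component of $G-N[M]$ containing $Y$. It is a block. It meets $X$ and avoids both $N(X)$ and $T$, so $B\subsetneq X$. It contains the parts inside $Y$, of which there are at least two. Finally, every part lies in $M$ or in a single component of $G-N[M]$, so it is contained in $B$ or anti-complete to $B$.
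\end{proof}

\section{Capturing separators}\label{sec:capturing}

\subsection{Separating a tight layout}

A set $C$ \emph{separates} a layout of $G$ if $C\subseteq\Om$ and every component of $G-C$ contains at most one part.

\begin{lemma}[Separation Lemma]\label{lem:separate}
Given a $P_6$-free graph $G$ and a family $\Xx$ of vertex sets, one can compute, in time polynomial in $n$ and $|\Xx|$, a nonempty family $\Cc$ of size $\Oh(n^4(|\Xx|+1)^4)$ such that every tight layout $\Dd\subseteq\Xx$ of $G$ is separated by a member of $\Cc$.
\end{lemma}
\begin{proof}
Add $\emptyset$ to $\Xx$. For a vertex $v$ and a set $U$, let $R_U(v)$ be the set of vertices joined to $v$ by a path, possibly of length zero, with no internal vertex in $U$. Let $\Uu$ consist of $V(G)$ and all sets
\begin{equation}\label{eq:U}
\bigl((N[a]\cap N[b])\cup N(D_0)\cup N(D_1)\cup N(D_2)\bigr)\setminus D_0
\qquad (a,b\in V(G),\ D_0,D_1,D_2\in\Xx).
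\end{equation}
The family $\Cc$ consists of all sets of the following two forms:
\begin{align}
&N[D\cup D'\cup L]\setminus(D\cup D') && (D,D'\in\Xx,\ L\subseteq V(G),\ |L|\leq 2),\label{eq:first}\\
&\Bigl(\bigcap_{u\in N(Q)\cup\{v\}}R_U(u)\Bigr)\setminus D && (U\in\Uu,\ v\in V(G),\ Q\in\cc(G-R_U(v)),\ D\in\Xx).\label{eq:second}
\end{align}
The bounds on the size and the running time are immediate.

Fix a tight layout $\Dd\subseteq\Xx$. As $\emptyset\in\Cc$, we may assume that it has at least two parts. Let $K$ be the set of vertices of $\Om$ with neighbors in at least two parts. Every other vertex of $\Om$ has neighbors in exactly one part, and we call it \emph{private} to that part.

\begin{claim}\label{cl:covered}
Every non-edge in $K$ is covered by a part.
\end{claim}
\begin{proof}
Suppose no part covers a non-edge $xy$ in $K$. For the link $L=\{y\}$, the vertex $x$ and the parts adjacent to $x$ avoid $N[Y_L]$. They lie in one component of $G-N[Y_L]$, which contradicts tightness.
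\cqed\end{proof}

\noindent\textbf{Case 1: some adjacent vertices $y,y'$ are private to different parts $D,D'$.}
Then $L=\{y,y'\}$ is a link with $Y_L=D\cup D'\cup L$. The set $C=N[Y_L]\setminus(D\cup D')$ has the form~\eqref{eq:first} and is contained in $\Om$. The components of $G-C$ are $D$, $D'$, and the components of $G-N[Y_L]$. By tightness, $C$ separates $\Dd$.

\medskip
From now on assume that Case~1 does not hold. Then the components of $G-K$ are the sets $\wD$ for $D\in\Dd$, where $\wD$ consists of $D$ and the vertices private to $D$. So it suffices to find $C\in\Cc$ with
\[
K\subseteq C\subseteq\Om.
\]
Call a component $Q$ of $G-K$ \emph{full} if $N(Q)=K$.

\medskip
\noindent\textbf{Case 2: there are two full components $\wD$ and $\wD'$.}
Let $S=K\setminus(N(D)\cup N(D'))$. If $S=\emptyset$, use~\eqref{eq:first} with $L=\emptyset$. Otherwise, every vertex of $S$ has a neighbor private to $D$ and a neighbor private to $D'$. Among the vertices private to $D$ or $D'$, choose $y$ with the most neighbors in $S$. By symmetry assume that $y$ is private to $D$. If $S\subseteq N(y)$, then~\eqref{eq:first} with $L=\{y\}$ lies between $K$ and $\Om$, and we are done.

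So suppose that some $s'\in S$ is not adjacent to $y$, and let $y'$ be a neighbor of $s'$ private to $D'$. By the choice of $y$, some $s\in S$ is adjacent to $y$ but not to $y'$. By Claim~\ref{cl:covered}, the vertices $s$ and $s'$ are joined by an edge or by a path through a part, and this part is neither $D$ nor $D'$. Choose $d\in D\cap N(y)$ and $d'\in D'\cap N(y')$. As Case~1 does not hold, $y$ and $y'$ are non-adjacent. Hence $(d,y,s,\ldots,s',y',d')$ is an induced path on at least six vertices, a contradiction.

\medskip
\noindent\textbf{Case 3: there is at most one full component.}
We first find a superset of $K$ from which the covering of non-edges can be seen. The formulas below are adapted from the two lemmas on deducing PMCs in~\cite{GKPP22}, which require a non-edge covered by exactly one component. An extremal choice removes that requirement.

\begin{claim}\label{cl:U}
There is $U\in\Uu$ such that $K\subseteq U$ and every non-edge in $K$ is covered by a part disjoint from $U$.
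\end{claim}
\begin{proof}
If $K$ is a clique, take $U=V(G)$. Otherwise choose a non-edge $ab$ in $K$ that is covered by as few parts as possible, and let $D_0$ be one of these parts (Claim~\ref{cl:covered}). A non-edge in $K$ whose covering parts all cover $ab$ has exactly the same covering parts as $ab$. Therefore
\begin{equation}\label{eq:min}
\text{every non-edge in $K$ is covered by $D_0$ or by a part that does not cover $ab$.}
\end{equation}
So it suffices to find $U\in\Uu$ that contains $K$ and is disjoint from $D_0$ and from all parts not covering $ab$.

Suppose first that every part adjacent to $b$ is also adjacent to $a$. Then~\eqref{eq:min} shows that $D_0$ covers every non-edge $bx$ in $K$. Hence $U=(N[b]\cup N(D_0))\setminus D_0$ is as required. It belongs to $\Uu$, since~\eqref{eq:U} allows its two vertices to coincide and $D_1=D_2=\emptyset$. The same argument applies with $a$ and $b$ exchanged.

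We may thus assume that some part $D_1$ is adjacent to $a$ but not $b$, and some part $D_2$ is adjacent to $b$ but not $a$. Define $U$ by~\eqref{eq:U}. It meets only parts that cover $ab$, and it avoids $D_0$. Suppose there is $x\in K\setminus U$. Then $x\neq a,b$, and $x$ has no neighbor in $D_0\cup D_1\cup D_2$. By~\eqref{eq:min}, $a$ is joined to $x$ by an edge or by a path through a part $D_3$ not adjacent to $b$. Likewise, $x$ is joined to $b$ by an edge or by a path through a part $D_4$ not adjacent to $a$. At least one of these two connections is not an edge, since $x\notin N[a]\cap N[b]$. The neighborhoods of $D_1,D_2,D_3,D_4$ in $\{a,x,b\}$ are $\{a\}$, $\{b\}$, $\{a,x\}$, $\{x,b\}$, so those of these parts that are defined are distinct. For $d_1\in D_1\cap N(a)$ and $d_2\in D_2\cap N(b)$, the path $(d_1,a,\ldots,x,\ldots,b,d_2)$ is therefore induced and has at least six vertices, a contradiction.
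\cqed\end{proof}

Fix such a set $U$. For every $u\in K$ and every $Q\in\cc(G-K)$,
\begin{equation}\label{eq:R}
K\subseteq R_U(u),\qquad\text{and}\qquad\text{if $Q$ meets $R_U(u)$, then $u\in N(Q)$.}
\end{equation}
The first statement follows from Claim~\ref{cl:U}. For the second, a path from $u$ to $Q$ with no internal vertex in $U\supseteq K$ lies in $Q$, apart from $u$.

There are at least two parts, so some component of $G-K$ is not full. Among such components choose $Q$ with $|N(Q)|$ maximum, and choose $v\in K\setminus N(Q)$. By~\eqref{eq:R}, the set $R_U(v)$ contains $N(Q)$ and avoids $Q$, so $Q\in\cc(G-R_U(v))$. Put
\[
C_0=\bigcap_{u\in N(Q)\cup\{v\}}R_U(u).
\]
Again by~\eqref{eq:R}, we have $K\subseteq C_0$, and any component of $G-K$ that meets $C_0$ has $N(Q)\cup\{v\}$ in its neighborhood. By the choice of $Q$, such a component is full. Let $D$ be the part inside the full component if there is one, and let $D=\emptyset$ otherwise. Then $C=C_0\setminus D$ has the form~\eqref{eq:second} and satisfies $K\subseteq C\subseteq\Om$.
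\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\Bb$ be the family of blocks of $G$. For $X\in\Bb$, let $\Cc_X$ be the family given by Lemma~\ref{lem:separate} for the graph $G[X]$ and the blocks of $G$ contained in $X$.

Let $I$ and $X$ be as in the statement. Choose a family $\Dd$ of pairwise anti-complete blocks, each a proper subset of $X$, whose union contains $I\cap X$, and subject to this let $|\Dd|$ be minimum. Such a family exists, since the singletons of $I\cap X$ form one. As $I$ is maximal and $X$ is $I$-closed, every vertex of $X\setminus I$ has a neighbor in $I\cap X$. So $\Dd$ is a layout of $G[X]$, and its set $\Om$ avoids $I$. Every part $D$ is $I$-closed, because $N(D)\subseteq\Om\cup N(X)$.

The layout is tight. Otherwise we could take the block $B$ from Lemma~\ref{lem:merge} and use it in place of the parts it contains, which would decrease $|\Dd|$. Hence some $C\in\Cc_X$ separates $\Dd$, and in particular $C\cap I=\emptyset$. Let $Q$ be a component of $G[X]-C$. It is $I$-closed, so it meets $I$ by the maximality of $I$. Each vertex of $I\cap Q$ lies in a part, and that part is contained in $Q$ because it is connected and avoids $C$. Thus $Q$ contains exactly one part $D$, and $I\cap D=I\cap Q$.
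\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mwis}]
Let $w$ be the weight function. By treating components separately, we may assume that $G$ is connected. Apply Theorem~\ref{thm:split}. For each $X\in\Bb$, in order of increasing size, we compute an independent set $J_X\subseteq X$. If $|X|=1$, let $J_X=X$. Otherwise let $J_X$ be a union of sets $J_D$, one for each $Q$, that attains
\[
w(J_X)=\max_{C\in\Cc_X}\ \sum_{Q\in\cc(G[X]-C)}\ \max\{w(J_D) : D\in\Bb,\ D\subseteq Q,\ D\neq X\}.
\]
This union is independent, since the components $Q$ are pairwise anti-complete. The whole computation takes polynomial time.

Let $I$ be a maximum-weight independent set. As the weights are nonnegative, we may take $I$ to be maximal. We claim that $w(J_X)\geq w(I\cap X)$ for every $I$-closed $X\in\Bb$. This is clear if $|X|=1$. Otherwise take $C$, and a set $D$ for each $Q$, from Theorem~\ref{thm:split}. By induction, $w(J_D)\geq w(I\cap D)=w(I\cap Q)$. Summing over $Q$ and using $C\cap I=\emptyset$ proves the claim. Since $V(G)$ is $I$-closed, $J_{V(G)}$ has maximum weight.
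\end{proof}

\section{Capturing chordal completions}\label{sec:completions}

This section proves Theorem~\ref{thm:cliques} and is not needed for Theorem~\ref{thm:mwis}. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. A \emph{chordal completion} of $G$ is a chordal supergraph on the same vertex set. It is \emph{minimal} if no proper subgraph of it is a chordal completion of $G$. We use three standard facts; see~\cite{RTL76} for the last two.
\begin{itemize}
\item Gluing two chordal graphs along a clique gives a chordal graph.
\item A chordal graph has at most $n$ maximal cliques, and they can be listed in polynomial time.
\item A chordal completion that is not minimal has an added edge whose deletion keeps it chordal. So a minimal completion inside a given one can be found in polynomial time.
\end{itemize}

Neighborhoods without a subscript are taken in $G$. A chordal completion $H$ \emph{respects} a connected set $X$ of $G$ if $N_H(X)=N(X)$. The following is a version of the replacement arguments of~\cite{LVV14,GKPP22}.

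\begin{lemma}\label{lem:replace}
Let $H_1,H_2$ be minimal chordal completions of $G$ that respect a connected set $X$. Let $H$ be obtained from $H_1$ by replacing $H_1[N[X]]$ with $H_2[N[X]]$. Then $H$ is a minimal chordal completion that respects $X$. Moreover, each maximal clique of $H$ is a maximal clique of $H_1$ or $H_2$, or equals $N(A)$ for some $A\in\cc(G-N[X])$.
\end{lemma}
\begin{proof}
Call $N[X]$ and the sets $N[A]$, for $A\in\cc(G-N[X])$, the \emph{pieces}. In any chordal completion that respects $X$, each $N(A)$ is a clique. Indeed, for a non-edge in $N(A)$, the paths through $X$ and through $A$ would form an induced cycle of length at least $4$. Now choose for each piece a chordal completion that respects $X$, restrict it to that piece, and take the union. We call the result a \emph{patchwork}. It is glued along the cliques $N(A)$, so it is a chordal completion that respects $X$ and agrees on each piece with the completion chosen there.

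The patchwork that uses $H_i$ everywhere is a subgraph of $H_i$, so it equals $H_i$ by minimality. Hence $H$ is the patchwork that uses $H_2$ on $N[X]$ and $H_1$ elsewhere. Suppose a chordal completion $H'$ is a proper subgraph of $H$. Then $H'$ respects $X$ and lacks an edge of $H$ in some piece, on which $H$ uses $H_i$, say. The patchwork that uses $H'$ on this piece and $H_i$ elsewhere contradicts the minimality of $H_i$. So $H$ is minimal.

Let $\Gamma$ be a maximal clique of $H$. If $\Gamma$ meets some $A$, then it lies in $N[A]$ and is a maximal clique of $H_1$. Otherwise it is a maximal clique of $H_2[N[X]]$. If it is not maximal in $H_2$, then it extends there by a vertex of some $A$. In that case $\Gamma\subseteq N(A)$, and so $\Gamma=N(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
We may assume that $G$ is connected. Apply Theorem~\ref{thm:split}, and call each of the following polynomially many pairs a \emph{split}:
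\begin{itemize}
\item $(\{v\},\emptyset)$, for $v\in V(G)$;
\item $(X,\cc(G[X]-C))$, for $X\in\Bb$ and $C\in\Cc_X$;
\item $(Q,\{D\})$, for each component $Q$ arising in the previous item and each $D\in\Bb$ with $D\subseteq Q$.
\end{itemize}
In every split $(X,\Qq)$, the set $X$ is connected and $\Qq$ consists of pairwise anti-complete connected subsets of $X$. Turn each of the sets $V(G)\setminus X$, $N[X]\setminus\bigcup\Qq$, and $N[Q]$ for $Q\in\Qq$ into a clique. This gives a chordal completion that respects $X$ and every $Q\in\Qq$. Compute a minimal completion $H_{X,\Qq}$ inside it, which respects the same sets. Put into $\Ff$ the maximal cliques of $H_{X,\Qq}$, and the sets $N(A)$ for all $Q\in\Qq$ and $A\in\cc(G-N[Q])$.

Fix a maximal independent set $I$. Call a connected set $X$ \emph{good} if some minimal chordal completion with all its maximal cliques in $\Ff$ respects $X$ and respects $\{v\}$ for each $v\in I\cap X$. Singletons are good, by the splits of the first kind.

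\begin{claim}\label{cl:good}
If $(X,\Qq)$ is a split, $I\cap X\subseteq\bigcup\Qq$, and every $Q\in\Qq$ is good, then $X$ is good.
\end{claim}
\begin{proof}
Start from $H_{X,\Qq}$. For each $Q\in\Qq$ in turn, use Lemma~\ref{lem:replace} to replace the graph on $N[Q]$ with the one from a completion witnessing that $Q$ is good. This step changes only pairs inside $N[Q]$, a subset of $N[X]$ that avoids the other members of $\Qq$. So $X$, all members of $\Qq$, and the vertices of $I$ handled earlier remain respected, and the vertices of $I\cap Q$ become respected. The completion stays minimal, and its maximal cliques stay in $\Ff$.
\cqed\end{proof}

We show by induction on size that every $I$-closed $X\in\Bb$ is good. For $|X|\geq 2$, take $C$ and the sets $D$ from Theorem~\ref{thm:split}. Each $D$ is good by induction. By Claim~\ref{cl:good}, so is each component $Q$ of $G[X]-C$, and then so is $X$. In particular $V(G)$ is good, which is the assertion of the theorem.
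\end{proof}

\section{Conclusions}\label{sec:conc}

On $P_6$-free graphs, \textsc{MWIS} is solved by one recurrence over $\Oh(n^{10})$ explicitly defined sets. The algorithm tries $\Oh(n^{44})$ separators for each of them, and we have made no attempt to reduce these exponents. We have also not addressed the more general problems treated in~\cite{CMPPR}, such as \textsc{Feedback Vertex Set}; it is natural to ask whether layouts can simplify that proof as well.

Apart from the bound on $|T|$, the exclusion of $P_6$ is used in three places: Claim~\ref{cl:module}, Case~2 of the Separation Lemma, and Claim~\ref{cl:U}. Each of them may produce a path on exactly six vertices, so all three would need new ideas for $P_7$-free graphs.

\end{document}
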